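\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{B\"acklund Transformation and $Q$-Operator\\ for the Inozemtsev Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

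\begin{document}
\maketitle

\begin{abstract}
We consider the $n$-particle Toda lattice with Inozemtsev's boundary terms, in a six-parameter form that contains the BC-type lattice. We construct a B\"acklund transformation for it and prove canonicity, spectrality and commutativity. We then construct the $Q$-operator of the quantum lattice with two boundaries. Its kernel is a product of Macdonald functions and two one-particle wave functions. We prove the Baxter equation, the commutativity of the $Q$-operators with all Hamiltonians and with each other, and the completeness of their common eigenfunctions.
\end{abstract}

\section{Introduction}

The subject of this paper is the chain of $n\ge2$ particles with canonical variables $X_j,x_j$, $\{X_j,x_k\}=\delta_{jk}$, and the Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{j=1}^nX_j^2+U(x),\qquad
U=\sum_{j=1}^{n-1}a_j(x_j)\,b_{j+1}(x_{j+1})+\hf V_1(w_1)+\hf V_n(w_n).
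\end{equation}
Each end of the chain carries three parameters $(\alpha,\beta,\gamma)\ne(0,0,0)$, which enter through
\[
w(x)=e^{-x}+\gamma e^x,\quad v(x)=e^{-x}-\gamma e^x,\quad D(w)=w^2-4\gamma=v^2,\quad V(w)=\frac{2\alpha w+\beta}{D(w)}.
\]
A subscript $1$ or $n$ indicates the end. We put $w_1=w(x_1)$, $w_n=w(-x_n)$, $a_1=w_1$, $b_n=w_n$, and $a_j=e^{-x_j}$, $b_j=e^{x_j}$ for $1<j<n$.

For $\gamma_1=\gamma_n=0$ this is the four-parameter BC-Toda lattice, with boundary potential $\alpha_1e^{x_1}+\hf\beta_1e^{2x_1}$ at the first end. For $\gamma_1=\gamma_n=1$ it is Inozemtsev's lattice \cite{Ino}. The first end then contributes
\[
e^{x_2-x_1}+e^{x_2+x_1}+\frac{\alpha_1}{4\sinh^2(x_1/2)}+\frac{\beta_1-4\alpha_1}{8\sinh^2x_1}
\]
(for $n\geq3$), and $\alpha=\beta=0$ gives the $D$-type lattice. The two ends may be of different types.

Kuznetsov and Sklyanin \cite{KS07} constructed a B\"acklund transformation (BT) for the BC-Toda lattice. They left two related problems open: the BT for Inozemtsev's lattice, and the $Q$-operator for the quantum BC-Toda lattice with all four parameters. We solve both, and construct the $Q$-operator for Inozemtsev's lattice as well.

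The closest earlier results are the following. Lax matrices of order 2 and a separation of variables for the classical Inozemtsev lattice are found in \cite{KJC,Kuz97}. Gerasimov, Lebedev and Oblezin \cite{GLO07} gave $Q$-kernels for several affine root systems, including the $D$-type, and checked that they commute with the quadratic Hamiltonian. For $A^{(2)}_{2n-1}$ they treated all the Hamiltonians \cite{GLO06}. Iorgov and Shadura \cite{IS} obtained a Baxter equation for a chain with two exponential walls by separation of variables. Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2} recently constructed commuting Baxter operators for the BC chain with \emph{one} boundary, which has $\gamma=0$. Kotikov and Antonenko \cite{KA} treated two boundaries for a different model, the $SL(2,\mathbb C)$ spin chain. To our knowledge, neither a BT nor a $Q$-operator was known for Inozemtsev's boundary terms, and no $Q$-operator was known for the four-parameter BC chain.

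Section \ref{s:int} recalls the integrability of the model. In Section \ref{s:BT} we define the transformation $\cB_\la:(Xx)\mapsto(Yy)$, and in Section \ref{s:prop} we prove our first result.

\begin{theorem}\label{th1}
The transformation $\cB_\la$ defined by \eqref{m} and \eqref{BT} has the following properties.
\begin{enumerate}\itemsep0pt
\item It preserves all the commuting Hamiltonians.
\item It is canonical, with the generating function \eqref{Phi}.
\item Spectrality: the form $\sum_j(dX_j\wedge dx_j-dY_j\wedge dy_j)-d\ln\La\wedge d\la$ vanishes on its graph, where $\La$ is the eigenvalue \eqref{La} of the Lax matrix $L(\la)$.
\item It has a branch acting as $f\mapsto f-2\la^{-1}\{H,f\}+O(\la^{-2})$ for $\la\to\infty$.
\item It is rational in the phase variables and in the point $(\la,\La)$ of the spectral curve. The transformations attached to any two points of the curve commute.
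\end{enumerate}
For $\gamma_1=\gamma_n=0$ it is the transformation of \cite{KS07}.
\end{theorem}

Section \ref{s:Q} concerns the quantum lattice, for real parameters such that the potential is bounded below and confining. There we define the configuration space $\Omega$, a dense subspace $\cS\subset L^2(\Omega)$, the transfer matrix $\hat t(u)$ and a polynomial $\kappa(\la)$ of degree at most 4. Our second result is the following.

\begin{theorem}\label{th2}
The kernel \eqref{Q} defines a Hilbert--Schmidt operator $Q_\la$ mapping $L^2(\Omega)$ into $\cS$. It is even and entire in $\la$, self-adjoint for real $\la^2$, and has the following properties.
\begin{enumerate}\itemsep0pt
\item It satisfies the Baxter equation
\begin{equation}\label{Bax}
2\la\,\hat t(\la)Q_\la=(2\la-1)\kappa(\la)Q_{\la+1}+(2\la+1)\kappa(-\la)Q_{\la-1}.
\end{equation}
\item $[\hat t(u),Q_\la]=0$ on $\cS$ for all $u,\la$.
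\item $[Q_\la,Q_\mu]=0$ for all $\la,\mu$.
\item $L^2(\Omega)$ has an orthonormal basis of common eigenfunctions of $\hat t(u)$ and $Q_\la$ lying in $\cS$. On each of them the eigenvalue of $Q_\la$ is a nonzero even entire solution of the scalar Baxter equation and obeys the bound \eqref{bound}.
\end{enumerate}
\end{theorem}

Section \ref{s:disc} lists some open questions. The longer calculations and the estimates are collected in the Appendices.

\section{Integrability of the model}\label{s:int}

We use the formalism of \cite{Skl87,Skl88} with dynamical boundary matrices, as in \cite{KJC,Kuz97}. Put $P=v(x)X$, $h=X^2+V(w)$ and
\begin{equation}\label{K}
\ell(u;X,x)=\mat{u+X}{-e^x}{e^{-x}}0,\qquad
K(u;X,x)=\mat{u(h-u^2)}{wu^2+Pu-\alpha}{-wu^2+Pu+\alpha}{uD(w)}.
\end{equation}
With $\ell_j(u)=\ell(u;X_j,x_j)$, $K_-(u)=K(u;X_1,x_1)$ and $K_+(u)=K(u;-X_n,-x_n)$, the Lax matrix is
\begin{equation}\label{L}
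L(u)=K_-(u)T^t(-u)K_+(u)T(u),\qquad T(u)=\ell_{n-1}(u)\cdots\ell_2(u).
\end{equation}
We write $P_1=v(x_1)X_1$ and $P_n=-v(-x_n)X_n$. For $\gamma\neq0$ the matrix $K$ is invariant under the reflection $(X,x)\mapsto(-X,-x-\ln\gamma)$. We identify points related by it and take $w_1,P_1,w_n,P_n$ and $e^{x_j},X_j$ $(1<j<n)$ as the phase variables. Until Section \ref{s:Q} all variables are complex and generic.

Since $\det K(u)=4\gamma u^4+\beta u^2+\alpha^2$, the polynomial $d(u)=\det L(u)$ contains no dynamical variables. The trace is even because $K^t(-u)=-K(u)$, and multiplying out gives
\[
t(u)=\tr L(u)=(-1)^nu^{2n+2}+\sum_{j=1}^nH_ju^{2j}-2\alpha_1\alpha_n,\qquad H_n=2(-1)^{n+1}H.
\]
The part of $t$ of highest degree in $(u,X)$ is $u^2\prod_j(X_j^2-u^2)$, so the $H_j$ are independent.

To see that they are in involution, write $\alpha=pq$, $\beta=-q^2-4\gamma p^2$ and $P=D(w)\xi-pw+q$. Then $\{\xi,w\}=-1$ and
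\[
K(u)=N(u)\mat uq{-q}{-4\gamma u}N^t(-u),\qquad N(u)=\mat{u-p+w\xi}{\xi}{w}{1}.
\]
The matrix $N(u)$ is the Lax matrix of the DST chain. Both $N(u)$ and $N^t(-u)$ obey the same quadratic $r$-matrix bracket as $\ell(u)$. Thus $t(u)$ is the trace for a chain with constant boundary matrices, and $\{t(u),t(u')\}=0$ by \cite{Skl87,Skl88}. Non-generic values of $\alpha,\beta$ follow by continuity.

\section{Describing the B\"acklund transformation}\label{s:BT}

A prime will denote the substitution $(Xx)\to(Yy)$. Introduce the symmetric functions of $x$ and $y$
\begin{equation}\label{AB}
A_j=a_j+a_j',\qquad B_{j+1}=b_{j+1}+b_{j+1}',\qquad c_j=A_jB_{j+1}\qquad(1\le j\le n-1),
\end{equation}
and, at each end,
\begin{equation}\label{z}
z=\frac{ww'+4\gamma}{w+w'} .
\end{equation}
The variable $z$ is the key to the boundary problem. It satisfies
\begin{equation}\label{zid}
\begin{gathered}
D(w)=(w+w')(w-z),\qquad D(w')=(w+w')(w'-z),\\
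D(z)=(w-z)(w'-z)=D(w)\frac{\dd z}{\dd w}.
\end{gathered}
\end{equation}
Define $m_0,\dots,m_n$ by
\begin{equation}\label{m}
\begin{gathered}
m_j^2=\la^2-c_j\qquad(1\le j\le n-1),\\
m_0^2=D_1(z_1)\bigl(\la^2-V_1(z_1)\bigr),\qquad m_n^2=D_n(z_n)\bigl(\la^2-V_n(z_n)\bigr).
\end{gathered}
\end{equation}
The transformation $\cB_\la$ is given by
\begin{equation}\label{BT}
\begin{aligned}
B_jX_j&=m_je^{y_j}-m_{j-1}e^{x_j},& B_jY_j&=m_{j-1}e^{y_j}-m_je^{x_j}\qquad(1<j<n),\\
P_1&=m_1(w_1-z_1)-m_0,& P_1'&=m_0-m_1(w_1'-z_1),\\
P_n&=m_{n-1}(w_n-z_n)-m_n,& P_n'&=m_n-m_{n-1}(w_n'-z_n).
\end{aligned}
\end{equation}
These equations are invariant under the \emph{mirror symmetry}, which reverses the order of the particles, changes the signs of $X,x,Y,y$, and exchanges $A\leftrightarrow B$ and $m_j\leftrightarrow m_{n-j}$.

As gauge matrices we take those of \cite{KS07}, written in the form
\[
M_j=\mat{m_j+u}{-B_{j+1}}{A_j}{m_j-u},\qquad \bar M_j=\mat{m_j+u}{-A_j}{B_{j+1}}{m_j-u},\qquad \det M_j=\la^2-u^2 .
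\]
In Appendix \ref{a:gauge} we show that \eqref{m} and \eqref{BT} imply
\begin{equation}\label{gauge}
\begin{aligned}
\ell_j(u)M_{j-1}&=M_j\ell_j'(u),& K_-(u)\bar M_1&=M_1K_-'(u),\\
\ell_j^t(-u)\bar M_j&=\bar M_{j-1}\ell_j'^{\,t}(-u),& K_+(u)M_{n-1}&=\bar M_{n-1}K_+'(u).
\end{aligned}
\end{equation}

If $\gamma_1=\gamma_n=0$, then $z_1^{-1}=e^{x_1}+e^{y_1}$ and $z_n^{-1}=e^{-x_n}+e^{-y_n}$. Put $s_1^{-1}=\la z_1-m_0$, $s_{j+1}=(\la+m_j)/A_j$ and $s_{n+1}=\la z_n+m_n$. Then \eqref{m} becomes the system of quadratic equations for $s_j$ in \cite{KS07}, and \eqref{BT} becomes their equations $X_j=-\la+s_j^{-1}e^{x_j}+s_{j+1}e^{-x_j}$, $Y_j=\la-s_j^{-1}e^{y_j}-s_{j+1}e^{-y_j}$.

\section{Properties of the B\"acklund transformation}\label{s:prop}

\subsection{Preservation of Hamiltonians}
Moving $M_1$ through the factors of \eqref{L} by means of \eqref{gauge}, we get $L(u)M_1=M_1L'(u)$. Hence $t'(u)=t(u)$.

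\subsection{Canonicity}
Let
\begin{equation}\label{Phi}
\Phi_\la=\sum_{j=1}^{n-1}\Bigl(\la\ln\frac{\la+m_j}{\la-m_j}-2m_j\Bigr)+\int^{z_1}\frac{m_0\,dz}{D_1(z)}+\int^{z_n}\frac{m_n\,dz}{D_n(z)} .
\end{equation}
At fixed $\la$ the differential of the $j$th summand is $-m_j\,d\ln c_j$. At an end $v\dd_x=-D(w)\dd_w$. Using \eqref{zid}, we see that \eqref{BT} is exactly the system $X_j=\dd\Phi_\la/\dd x_j$, $Y_j=-\dd\Phi_\la/\dd y_j$.

\subsection{Spectrality}
Put $k_1=\alpha_1+\la m_0-\la^2z_1$, $k_n=\alpha_n+\la m_n-\la^2z_n$ and
\begin{equation}\label{La}
\La=(-1)^nk_1k_n\prod_{j=1}^{n-1}\frac{\la-m_j}{\la+m_j}.
\end{equation}
A tilde will denote the change of sign of all the $m_j$. By \eqref{m}, $k\tilde k=\det K(\la)$ at each end, so $\La\tilde\La=d(\la)$. In Appendix \ref{a:gauge} we show that $(\la+m_1,A_1)^t$ is an eigenvector of $L(\la)$ with the eigenvalue $\tilde\La$. The other eigenvalue is therefore $\La$.

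Now let $\la$ vary. The $\la$-derivative of the $j$th summand in \eqref{Phi} is $\ln\frac{\la+m_j}{\la-m_j}$. At the first end \eqref{m} gives
\[
\frac{\dd}{\dd\la}\frac{m_0}{D_1(z_1)}=\frac\la{m_0}=-\frac{\dd\ln k_1}{\dd z_1},
\]
and likewise at the other end. Thus the form $\sum_j(X_jdx_j-Y_jdy_j)-\ln\La\,d\la$ is closed on the graph, which is property 3.

\subsection{Discrete time dynamics}\label{ss:time}
Let $\eps=\la^{-1}$ be small and $y$ close to $x$. Choose the roots
\[
m_j=-\la\sqrt{1-\eps^2c_j},\qquad m_0=-\la\,\frac{vv'}{w+w'}\sqrt{1-\eps^2V_1(z_1)},
\]
and $m_n$ similarly. Since $(v-v')/(w+w')=\tanh\frac{y-x}2$, equations \eqref{BT} give, for every $j$,
\[
X_j=-\la\tanh\frac{y_j-x_j}2+O(\eps),\qquad Y_j=X_j+O(\eps).
\]
Apply the implicit function theorem to the unknowns $(y_j-x_j)/\eps$. It yields a family of canonical maps, analytic in $\eps$ and equal to the identity at $\eps=0$, with $y_j=x_j-2\eps X_j+O(\eps^2)$.

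The derivative of this family at $\eps=0$ is a locally Hamiltonian field with $\dot x_j=-2X_j$. Its Hamiltonian is therefore $-2\bigl(\hf\sum X_j^2+\tilde U(x)\bigr)$ for some $\tilde U$. The field preserves $H$, so $d\tilde U=dU$. This is property 4.

\subsection{Rationality and commutativity}
Given $(X,x,\la,\La)$, take the eigenvector of $L(\la)$ with the eigenvalue $\tilde\La=t(\la)-\La$ and apply to it the factors of \eqref{L} one after another. By \eqref{chain}, the ratios of the components of the resulting vectors are $s=(\la+m_j)/A_j$ and $\bar s=(\la+m_j)/B_{j+1}$. Since $s\bar s=(\la+m_j)/(\la-m_j)$, we find
\[
m_j=\la\,\frac{s\bar s-1}{s\bar s+1},\qquad A_j=\frac{2\la\bar s}{s\bar s+1},\qquad B_{j+1}=\frac{2\la s}{s\bar s+1}.
\]
Then \eqref{AB} and \eqref{BT} express $m_0$, $m_n$ and the new phase variables rationally through $(X,x,\la,\La)$.

For commutativity we first use a local form of Veselov's argument \cite{Ves,KS98}. Complete the $H_j$ to Darboux coordinates $(H_j,\tau_j)$ near a generic point. The branch of Section \ref{ss:time} is canonical and preserves the $H_j$, so it commutes with the fields $\dd/\dd\tau_j$. It is thus a translation $\tau\mapsto\tau+F_\la(H)$, and such translations commute.

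Next, the generic spectral curve $\La^2-t(\la)\La+d(\la)=0$ is irreducible. Indeed, if $t^2-4d$ is a square, then $2t=F+4d/F$ for a polynomial divisor $F$ of $d\not\equiv0$. Such $t$ form finitely many one-parameter families, whereas $t$ has $n\geq2$ independent coefficients. The varieties of points $(X,x,\la,\La)$ and $(X,x,\la_1,\La_1,\la_2,\La_2)$ are therefore irreducible. Equations \eqref{m}, \eqref{BT} and commutativity are rational identities on these varieties. They hold on open subsets, hence identically. Theorem \ref{th1} is proved.

\section{$Q$-operator}\label{s:Q}

\subsection{The quantum model}
Consider $\hat H=-\hf\sum_j\dd_j^2+U(x)$ on
\[
\Omega=\{x\in\mathbb R^n:\ v(x_1)>0,\ v(-x_n)>0\}.
\]
The parameters are now real, and $r=2\sqrt\gamma$. Each end is assumed to be of one of three types:
\[
\text{(i)}\ \ \gamma>0,\ \beta+2\alpha r\ge0;\qquad \text{(ii)}\ \ \gamma=0,\ \beta>0;\qquad\text{(iii)}\ \ \gamma=\beta=0,\ \alpha>0.
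\]
In all cases $w$ runs over $(r,\infty)$ and $V$ is bounded below. Put
\begin{equation}\label{kappa}
\sigma=\sqrt{\beta+2\alpha r+\gamma},\qquad \kappa_{1,n}(\la)=r(\la+\hf)^2+\sigma(\la+\hf)+\alpha,\qquad\kappa=\kappa_1\kappa_n,
\end{equation}
where $\kappa_1$ and $\kappa_n$ are formed with the parameters of the respective end.

An end of type (i) has a wall at $w=r$. For such an end let $\sfa=\sigma/r$ and $\chi(w)=(w-r)^{(2\sfa+1)/4}$; for the other types let $\chi=1$. The space $\cS$ consists of the functions $\chi_1(w_1)\chi_n(w_n)g$, where $g$ is smooth in $(w_1,x_2,\dots,x_{n-1},w_n)$ up to the walls, and every derivative of $g$ is $O(e^{-k|x|})$ for every $k$. This fixes the boundary condition at a wall; for $\alpha=\beta=0$ it is Dirichlet's. The space $\cS_2$ is defined in the same way on $\Omega\times\Omega$.

We rescale the spectral parameter by $i$ so that all formulas are real. With $\hat h=-\dd^2+V(w)$, $\hat P=v\dd-w/2$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, put
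\[
\hat\ell(u)=\mat{u+\dd}{e^x}{e^{-x}}0,\qquad
\hat K(u)=(u+\hf)\mat{-\hat h-u^2}{\hat P}{\hat P}{D(w)}+\bigl((u^2-\tfrac14)w+\alpha\bigr)J .
\]
Let $\hat K_-$ and $\hat K_+$ be the matrix $\hat K$ in the variables $x_1$ and $-x_n$. Define
\[
\cT_1=\hat K_-,\qquad \cT_j(u)=\hat\ell_j(u)\cT_{j-1}(u)\hat\ell_j^t(-u),\qquad
\hat t(u)=(-1)^{n-1}\bigl\langle\hat K_+(-u),\cT_{n-1}(u)\bigr\rangle,
\]
where $\langle Z,Z'\rangle=Z_{11}Z'_{11}-Z_{12}Z'_{12}-Z_{21}Z'_{21}+Z_{22}Z'_{22}$.

\begin{lemma}\label{l:t}
$\hat t(u)=u^{2n+2}+(2\hat H-\frac14)u^{2n}+\cdots$ is an even polynomial. Its coefficients are commuting real differential operators, which preserve $\cS$ and are symmetric on it.
\end{lemma}

The proof is in Appendix \ref{a:t}.

\subsection{The kernel}
The generating function \eqref{Phi} is a sum of one-dimensional actions in the variables $z_1,c_1,\dots,c_{n-1},z_n$. This suggests taking for the kernel the product of the corresponding wave functions:
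\begin{equation}\label{Q}
Q_\la(x,y)=\varphi^{(1)}_\la(z_1)\,\prod_{j=1}^{n-1}f_\la(c_j)\;\varphi^{(n)}_\la(z_n).
\end{equation}
Here $c_j$ and $z_{1,n}$ are given by \eqref{AB} and \eqref{z}, and
\begin{equation}\label{f}
f_\la(c)=2K_{2\la}(2\sqrt c)=\int_0^\infty s^{2\la-1}e^{-\sqrt c(s+1/s)}\,ds
\end{equation}
is a Macdonald function. The function $\varphi_\la(w)$ is the solution of $\hat h\varphi=-\la^2\varphi$ that is recessive at $w=r$. For the three types it is
\begin{equation}\label{phi}
\begin{aligned}
\text{(i)}\quad&\varphi_\la(z)=\chi(z)\Bigl(\frac{z+r}{2r}\Bigr)^{(2\sfb+1)/4}{}_2F_1\Bigl(\rho+\la,\rho-\la;\sfa+1;\frac{r-z}{2r}\Bigr),\\
\text{(ii)}\quad&\varphi_\la(z)=(2\sigma/z)^{-1/2}\,W_{-\alpha/\sigma,\la}(2\sigma/z),\\
\text{(iii)}\quad&\varphi_\la(z)=f_\la(2\alpha/z),
\end{aligned}
\end{equation}
where $\sfb^2=\sfa^2-4\alpha/r$, $\rho=(\sfa+\sfb+1)/2$, and $W$ is Whittaker's function. The kernel is symmetric in $x,y$, even and entire in $\la$, and real for real $\la^2$.

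\begin{lemma}\label{l:est}
\begin{enumerate}\itemsep0pt
\item[(a)] $Q_\la\in\cS_2$, with bounds locally uniform in $\la$.
\item[(b)] Let $G(\la)$ be $1$, $\Gamma(2\la)/\Gamma(\la+\hf+\alpha/\sigma)$ or $\Gamma(2\la)$ for an end of type (i), (ii) or (iii), and let $\cG=\Gamma(2\la)^{n-1}G_1G_n$. There is $\nu_0>0$ such that for each $\eps>0$ and some $C=C(\eps)$
\begin{equation}\label{bound}
\|Q_\la\|\le C^{\re\la}e^{\eps|\im\la|}\,|\cG(\la)|,\qquad\re\la\ge\nu_0 .
\end{equation}
\item[(c)] There are numbers $C_\la>0$ such that $C_\la Q_\la g\to g$ in $L^2(\Omega)$ as $\la\to+\infty$, for every continuous $g$ with compact support in $\Omega$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{a:est}. Part (a) gives the assertions of Theorem \ref{th2} that precede the list. Equation \eqref{Bax} is proved for the kernels in Appendix \ref{a:Bax}. We now derive the remaining properties from it.

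\subsection{Commutation with the Hamiltonians}
Let $Z(u)=\hat t_x(u)-\hat t_y(u)$, where the subscript shows the variables acted upon. The coefficients of $Z(u)$ commute and are symmetric on $\cS_2$. The right-hand side of \eqref{Bax} is symmetric in $x,y$, so $Z(\mu)Q_\mu=0$ for all $\mu$.

Fix a real $\la$ and suppose that the polynomial $u\mapsto Z(u)Q_\la$ is not zero. Let $k$ be its order of vanishing at $u=\la$, and put $Z_1(u)=\sum_{i\ge k}(u-\la)^{i-k}Z^{(i)}(\la)/i!$. Then $Z(u)Q_\la=(u-\la)^kZ_1(u)Q_\la$ and $Z_1(\la)Q_\la\ne0$. For real $\mu$ we have, in $L^2(\Omega\times\Omega)$,
\[
(\mu-\la)^k\bigl(Z_1(\la)Z_1(\mu)Q_\la,\,Q_\mu\bigr)=\bigl(Z_1(\la)Q_\la,\,Z(\mu)Q_\mu\bigr)=0 .
\]
Divide by $(\mu-\la)^k$ and let $\mu\to\la$. The result is $\|Z_1(\la)Q_\la\|^2=0$, a contradiction.

Hence $Z(u)Q_\la=0$ for real $\la$, and by analyticity for all $\la$. Since $\hat t(u)$ is symmetric on $\cS$, this is property 2.

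\subsection{Commutativity}
We use two classical facts about a function $F$ holomorphic in a half-plane $\re\la\ge\mu$ \cite[\S5.8]{Tit}. First, if $|F|\le Ce^{-|\im\la|}$, then $F=0$. Second (Carlson's theorem), if $|F|\le Ce^{\eps|\im\la|}$ with $\eps<\pi$ and $F$ vanishes at $\mu,\mu+1,\dots$, then $F=0$. We apply them to matrix elements of operators.

Properties 1 and 2 give
\begin{equation}\label{rec}
2\la\,\hat t(\la)[Q_\la,Q_\mu]=(2\la-1)\kappa(\la)[Q_{\la+1},Q_\mu]+(2\la+1)\kappa(-\la)[Q_{\la-1},Q_\mu].
\end{equation}
Setting $\mu=\la$, we see that $\cW(\la)=[Q_{\la+1},Q_\la]$ satisfies
\[
(2\la-1)\kappa(\la)\,\cW(\la)=(2\la+1)\kappa(-\la)\,\cW(\la-1).
\]
Increase $\nu_0$ so that for $\re\la\ge\nu_0$ the left coefficient has no zeros and $\|\cW(\la)\|\le2\|\cW(\la-1)\|$. In the strip $\nu_0\le\re\la\le\nu_0+1$, the bound \eqref{bound} and Stirling's formula give $\|\cW(\la)\|\le Ce^{-|\im\la|}$; here we use $n\ge2$. Then $2^{-\la}\cW(\la)$ obeys such a bound in the whole half-plane, so $\cW=0$.

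Fix a real $\mu\ge\nu_0$. The commutator $[Q_\la,Q_\mu]$ vanishes at $\la=\mu$ and $\la=\mu+1$. By \eqref{rec} it vanishes at all $\la\in\mu+\mathbb N$. By \eqref{bound}, Carlson's theorem applies to $C^{-\la}[Q_\la,Q_\mu]/\cG(\la)$, so this function is zero. Analytic continuation in $\la$ and $\mu$ gives property 3.

\subsection{Completeness}
For real $\la$ the $Q_\la$ are commuting compact self-adjoint operators. By Lemma \ref{l:est}(c) their common kernel is zero. They therefore have a common orthonormal eigenbasis, $Q_\la\psi=\mathsf q(\la)\psi$, in which no $\mathsf q$ vanishes identically. This relation extends to complex $\la$ by analyticity.

Each $\psi$ lies in the range of some $Q_\la$, hence in $\cS$. Applying \eqref{Bax} to $\psi$, we find that $\psi$ is an eigenfunction of $\hat t(\la)$ whenever $\la\mathsf q(\la)\ne0$, and so for all $\la$. Finally, $|\mathsf q(\la)|\le\|Q_\la\|$. Theorem \ref{th2} is proved.

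\section{Discussion}\label{s:disc}

Both constructions rest on one observation. In the variable \eqref{z}, the boundary part of the problem reduces to the motion of a single particle in the boundary potential. The classical action of that particle enters the generating function, and its wave function enters the kernel.

Theorem \ref{th2} also shows that the quantum Hamiltonians are essentially self-adjoint on $\cS$, and it gives a necessary condition on their joint spectrum. We have not proved the converse, that every even entire solution of the scalar Baxter equation with the growth \eqref{bound} comes from an eigenstate. Nor have we proved that the joint spectrum is simple. An analogue for $\gamma\ne0$ of the dual Lax matrix of \cite{KS07} remains to be found.

\appendix

\section{Proof of the gauge relations and of spectrality}\label{a:gauge}

The second line of \eqref{gauge} is the mirror image of the first, because $\ell^t(-u;X,x)=-\ell(u;-X,-x)$. It suffices to prove the first line.

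For a bulk site, drop the index $j$ and write $m_-=m_{j-1}$, $m_+=m_j$. The entry 22 of $\ell M_{j-1}=M_j\ell'$ is the identity $e^{-x}B=e^yA$. The entries 12 and 21 are the two equations in the first line of \eqref{BT}. The entry 11 requires
\[
X+m_-=Y+m_+,\qquad Xm_--e^xA_{j-1}=Ym_+-e^{-y}B_{j+1}.
\]
The first relation follows from \eqref{BT}. After multiplication by $B$, both sides of the second equal $m_-m_+e^y-\la^2e^x$ by \eqref{m}.

For the boundary write $A=A_1=w+w'$, $B=B_2$, $m=m_1$. Compare powers of $u$ in $K\bar M_1=M_1K'$. The entries 12, 21 and 22 reduce to
\begin{gather*}
P+P'=m(w-w'),\\
Ah=2\alpha+m(P-P')+BD(w'),\qquad Ah'=2\alpha+m(P-P')+BD(w).
\end{gather*}
The entry 11 reduces to $h-h'=B(w'-w)$ and $m(h-h')+B(P+P')=0$, which follow from these three.

The first of the three relations is immediate from \eqref{BT}. For the second, \eqref{zid}--\eqref{BT} give
\begin{gather*}
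Ah=\frac{P^2+2\alpha w+\beta}{w-z}=m^2(w-z)-2mm_0+2\alpha+\la^2(w'-z),\\
m(P-P')=m^2(w+w'-2z)-2mm_0,\qquad BD(w')=(\la^2-m^2)(w'-z),
\end{gather*}
as required. The third follows by the symmetry $w\leftrightarrow w'$, $P\leftrightarrow-P'$.

At $u=\la$ the gauge matrices have rank one. Their images are spanned by
\[
\mathbf e_j=\binom{\la+m_j}{A_j}=\frac{\la+m_j}{B_{j+1}}\binom{B_{j+1}}{\la-m_j},\qquad
\bar{\mathbf e}_j=\binom{\la+m_j}{B_{j+1}}=\frac{\la+m_j}{A_j}\binom{A_j}{\la-m_j}.
\]
By \eqref{gauge}, each factor of $L(\la)$ maps one such line into the next. Computing the second components, we get
\begin{equation}\label{chain}
\begin{aligned}
\ell_j(\la)\binom{B_j}{\la-m_{j-1}}&=e^{y_j}\mathbf e_j,& K_+(\la)\binom{B_n}{\la-m_{n-1}}&=\tilde k_n\bar{\mathbf e}_{n-1},\\
\ell_j^t(-\la)\binom{A_j}{\la-m_j}&=-e^{-y_j}\bar{\mathbf e}_{j-1},& K_-(\la)\binom{A_1}{\la-m_1}&=\tilde k_1\mathbf e_1 .
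\end{aligned}
\end{equation}
For example, $A(-w\la^2+P\la+\alpha)+\la(\la-m)D(w)=A(\alpha-\la m_0-\la^2z)$. Collecting the factors and using $c_j=\la^2-m_j^2$, we obtain $L(\la)\mathbf e_1=\tilde\La\mathbf e_1$.

\section{Proof of quantum integrability}\label{a:t}

We prove Lemma \ref{l:t}. By induction, $\cT_j=(u+\hf)\Sigma+\tau J$, where $\Sigma=\Sigma^t$ and $\tau$ are even in $u$. Adding a site with the coordinate $x$ acts as follows:
\begin{align*}
\Sigma_{11}&\mapsto(\dd^2-u^2)\Sigma_{11}+e^x(2\dd+1)\Sigma_{12}+e^{2x}\Sigma_{22}+2e^x\tau,&\Sigma_{22}&\mapsto e^{-2x}\Sigma_{11},\\
\Sigma_{12}&\mapsto e^{-x}(\dd-\hf)\Sigma_{11}+\Sigma_{12},&\tau&\mapsto(u^2-\tfrac14)e^{-x}\Sigma_{11}-\tau .
\end{align*}
If $\bar\Sigma,\bar\tau$ denote the corresponding parts of $\hat K_+$, then
\[
\hat t=(-1)^{n-1}\bigl[(\tfrac14-u^2)\langle\bar\Sigma,\Sigma\rangle-2\bar\tau\tau\bigr].
\]
This gives the evenness and the two leading coefficients.

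The coefficients of $\chi^{-1}\hat h\chi$ and $\chi^{-1}\hat P\chi$ in the variable $w$ are regular at a wall, so these operators preserve $\cS$. Elements of $\cS$ and their Wronskians in $x$ vanish at a wall. Hence $\hat h$ is symmetric and $\hat P$ is skew-symmetric. The recursion keeps $\Sigma_{11},\Sigma_{22},\tau$ symmetric and $\Sigma_{12}$ skew-symmetric, so $\hat t(u)$ is symmetric.

For commutativity we use Sklyanin's theorem \cite{Skl88} in the following form. Let $L_1,\dots,L_n$ act on different variables and satisfy
\[
(u-u')[L_{ij}(u),L_{kl}(u')]=L_{kj}(u)L_{il}(u')-L_{kj}(u')L_{il}(u).
\]
Let $k_\pm(u)=(\hf\mp u)S_\pm+q_\pm J$ with constant symmetric $S_\pm$. Then the operators
\[
\tr k_+(u)L_n(u)\cdots L_1(u)k_-(u)L_1^t(-u)\cdots L_n^t(-u)
\]
commute for all values of $u$.

Write $\alpha=q(\hf-p)$ and $\beta=q^2+4\gamma p(p-1)$, and define $\omega(w)$ by $D(w)\dd_w\ln\omega=pw-q$. Put
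\[
\hat N(u)=\mat{u-p-w\dd_w}{-\dd_w}{w}{1},\qquad k(u)=\mat{u+\hf}{q}{-q}{-4\gamma(u+\hf)}.
\]
We have
\[
\omega^{-1}\hat P\omega=-D\dd_w-(p+\hf)w+q,\qquad -\omega^{-1}\hat h\omega=D\dd_w^2+\bigl((2p+1)w-2q\bigr)\dd_w+p^2 .
\]
Multiplying the matrices, we find $\omega^{-1}\hat K(u)\omega=\hat N(u)k(u)\hat N^t(-u)$. So, up to a sign and conjugation by $\omega_1\omega_n$, $\hat t(u)$ is Sklyanin's trace with
\[
L_1=\hat N,\quad L_j=\hat\ell_j,\quad L_n(u)=\sigma_3\hat N^t(-u)\sigma_3,\quad k_\pm(u)=k(\mp u),\quad \sigma_3=\operatorname{diag}(1,-1),
\]
each end being taken with its own variable and parameters. These matrices satisfy the hypotheses. This proves commutativity for generic $\alpha,\beta$, and hence for all values.

\section{Proof of the Baxter equation}\label{a:Bax}

The proof is a triangularisation argument in the spirit of \cite{PG,DKM}, carried out directly on the kernel.

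\subsection{Contiguous relations}
With $\theta=c\,\dd_c$, the recurrences for Macdonald functions read
\begin{equation}\label{frec}
(\theta\mp\la)f_\la=-\sqrt c\,f_{\la\pm1/2},\qquad \theta^2f_\la=(\la^2+c)f_\la .
\end{equation}
At an end put $\delta=D(z)\dd_z$ and
\[
R_\la=\delta^2-z\delta-2\alpha z-\beta-\la^2D(z),\qquad E_\la=(\la+\hf)(\delta+\la z)+\alpha .
\]
The equation for $\varphi_\la$ is $R_\la\varphi_\la=0$. (For the relation between such ladder operators and reflection algebras see \cite{KK}.) Direct multiplication gives, at the first end,
\[
E_{-\la-1}E_\la=\kappa_1(\la)\kappa_1(-\la-1)-(\la+\hf)^2R_\la .
\]
Comparing this with the same identity for $-\la-1$, we get $R_{\la+1}E_\la=E_\la R_\la$.

As $z\to r$, in all three cases $\varphi_{\la+1}/\varphi_\la\to1$ and $\delta\varphi_\la/\varphi_\la\to\sigma+r/2$. So $E_\la\varphi_\la$ is a recessive solution of $R_{\la+1}\varphi=0$, and the leading terms give
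\begin{equation}\label{phirec}
E_{\pm\la}\varphi_\la=\kappa_1(\pm\la)\varphi_{\la\pm1}.
\end{equation}
The lower sign follows from evenness in $\la$. The same holds at the other end.

\subsection{Local identities}
Let $\la\ne0$, $\theta_A=A\dd_A$ and $\theta_B=B\dd_B$. Introduce the operator matrices
\begin{align*}
\cA_0&=\mat{\theta_A^2-\la^2}{A(\la-1-\theta_A)}{-A(\la+\theta_A)}{A^2},&
\cB_0&=\mat{B^2}{B(\la-2-\theta_B)}{-B(\la+1+\theta_B)}{(1+\theta_B)^2-\la^2},\\
\cA_-&=\mat{-\la-\theta_A}{A}00,&\cB_-&=\mat00B{\la-1-\theta_B},\\
\cA_+&=\mat{(2\la+1)(\la-\theta_A)}{A}{2\la A}0,&\cB_+&=\mat0{2\la B}B{-(2\la+1)(\la+1+\theta_B)}.
\end{align*}
Applied to a scalar function, each of them gives a matrix of functions.

\paragraph{Boundary.} Let $A=w+w'$ and $\varphi=\varphi_\la(z)$. For every smooth $F(A)$,
\begin{equation}\label{bd}
\hat K(\la)[\varphi F]=\frac{(\la+\hf)D(w)\varphi}{A^2}\,\cA_0F+\frac{(2\la+1)E_{-\la}\varphi}{2\la A}\,\cA_-F-\frac{E_\la\varphi}{2\la A}\,\cA_+F .
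\end{equation}
To check this, note that $\hat P=-D(w)\dd_w-w/2$ and $-\hat h=D(w)\dd_w^2+w\dd_w-V(w)$. By \eqref{zid},
\[
D(w)\dd_w(\varphi F)=(\delta\varphi)F+(w-z)\varphi\,\theta_AF .
\]
The entry 22 of \eqref{bd} is evident. In the entries 12 and 21 the coefficient of $\theta_AF$ is $-(\la+\hf)(w-z)\varphi$ on both sides. The coefficients of $F$ on both sides are, respectively,
\[
(\la+\hf)\bigl((\la-1)w-\delta\bigr)\varphi+\alpha\varphi,\qquad -(\la+\hf)(\la w+\delta)\varphi-\alpha\varphi .
\]
In the entry 11 divide by $\la+\hf$, and use $E_\la-E_{-\la}=\la(2\delta+z)$ and $E_\la+E_{-\la}=\delta+2\la^2z+2\alpha$. The coefficients of $\theta_A^2F$ and $\theta_AF$ are $D(w)\varphi/A^2$ and $(2\delta+z)\varphi/A$ on both sides. The coefficients of $F$ differ by $1/D(w)$ times
\[
\bigl[\delta^2-w\delta-2\alpha w-\beta-\la^2D(w)+\la^2(w-z)^2+(w-z)(\delta+2\la^2z+2\alpha)\bigr]\varphi=R_\la\varphi=0 .
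\]

\paragraph{Link.} Let $c=AB$ and $g_\pm=A^{1/2}B^{-3/2}f_{\la\pm1/2}(c)$. Then
\begin{equation}\label{link}
\begin{gathered}
\cA_0f_\la=\cB_0\bigl[\tfrac ABf_\la\bigr],\qquad
\cA_-f_\la=\cB_0g_--\cB_-\bigl[\tfrac ABf_{\la-1}\bigr],\\
\cA_+f_\la=(2\la+1)\cB_0g_+-\cB_+\bigl[\tfrac ABf_{\la+1}\bigr].
\end{gathered}
\end{equation}
The first identity is Bessel's equation. For the other two, \eqref{frec} and its consequence $(2\la+1)f_{\la+1/2}=\sqrt c\,(f_{\la+1}-f_\la)$ give
\begin{gather*}
\cB_0g_-=\mat{-(\la+\theta)f_\la}{Af_\la}{Af_{\la-1}}{\frac AB(\la-\theta)f_{\la-1}},\\
(2\la+1)\cB_0g_+=\mat{(2\la+1)(\la-\theta)f_\la}{A(f_\la+2\la f_{\la+1})}{A(2\la f_\la+f_{\la+1})}{\frac AB(\la-\theta)(2\la f_\la+f_{\la+1})}.
\end{gather*}
Now subtract the $\cB_\pm$ terms. In the last entry use $(\la-\theta)f_\la+(\la+1+\theta)f_{\la+1}=0$.

\paragraph{Site.} Let $A=e^{-x}+e^{-y}$ and $B=e^x+e^y$. For a matrix of functions $Z$ put $(\mathcal LZ)_{ik}=\sum_{l,m}\hat\ell_{il}(\la)\hat\ell_{km}(-\la)Z_{lm}$. For every smooth $F(A,B)$,
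\begin{equation}\label{site}
\mathcal L(\cB_0F)=e^{2y}\cA_0F,\qquad\mathcal L(\cB_\pm F)=e^{x+y}\cA_\pm F .
\end{equation}
Indeed, on such functions $B\dd_x=e^x\theta_B-e^y\theta_A$. The columns $\mathbf a(u)=(u-\theta_A,\,A)^t$ and $\mathbf b(u)=(B,\,-u-1-\theta_B)^t$ therefore satisfy
\[
\hat\ell(u)\mathbf b(u)F=e^y\mathbf a(u)F .
\]
Also $\hat\ell_{i2}=\delta_{i1}e^x$ and $\hat\ell(u)e^x=e^x\hat\ell(u+1)$, and the entries of $\mathbf a$ commute with those of $\mathbf b$. Identities \eqref{site} follow on applying first $\hat\ell(-\la)$ and then $\hat\ell(\la)$ to the factorised forms
\begin{align*}
(\cB_0)_{lm}&=\mathbf b_m(-\la)\mathbf b_l(\la),&(\cA_0)_{ik}&=\mathbf a_i(\la)\mathbf a_k(-\la),\\
(\cB_-)_{lm}&=\delta_{l2}\mathbf b_m(-\la),&(\cA_-)_{ik}&=\delta_{i1}\mathbf a_k(-\la),\\
(\cB_+-\cB_-)_{lm}&=2\la\,\delta_{m2}\mathbf b_l(\la+1),&(\cA_+-\cA_-)_{ik}&=2\la\,\delta_{k1}\mathbf a_i(\la+1).
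\end{align*}

\subsection{Assembling the chain}
Let $\Psi_j^\la=\varphi_\la^{(1)}(z_1)\prod_{i<j}f_\la(c_i)$. We claim that for $1\le j\le n-1$ and every smooth $F(A_j)$,
\begin{equation}\label{ind}
\cT_j(\la)[\Psi^\la_jF]=\Theta_j\cA_0F+\frac{(-1)^{j-1}}{2\la A_j}\Bigl[(2\la+1)\kappa_1(-\la)\Psi_j^{\la-1}\cA_-F-\kappa_1(\la)\Psi_j^{\la+1}\cA_+F\Bigr],
\end{equation}
where $\Theta_j$ depends only on the first $j$ pairs of coordinates and on $\la$.

For $j=1$ this is \eqref{bd} combined with \eqref{phirec}. To pass from $j$ to $j+1$, apply \eqref{ind} to $f_\la(A_jB_{j+1})F(A_{j+1})$ regarded as a function of $A_j$. Then use \eqref{link} and \eqref{site}. All the $\cB_0$ terms contribute to $\Theta_{j+1}$. Since $e^{x_{j+1}+y_{j+1}}=B_{j+1}/A_{j+1}$, the other two terms replace $\Psi_j^{\la\pm1}/A_j$ by $-\Psi_{j+1}^{\la\pm1}/A_{j+1}$. This proves the claim.

Take $j=n-1$, $B=B_n$ and $F=f_\la(A_{n-1}B)$. By \eqref{link}, up to terms of the form $\cB_0g$, the matrix $\cT_{n-1}(\la)[\Psi_{n-1}^\la f_\la]$ equals
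\[
\frac{(-1)^{n-1}}{2\la}\Bigl[(2\la+1)\kappa_1(-\la)\Psi_{n-1}^{\la-1}\,\cB_-\frac{f_{\la-1}}B-\kappa_1(\la)\Psi_{n-1}^{\la+1}\,\cB_+\frac{f_{\la+1}}B\Bigr].
\]
Its entries depend on $x_n$ only through $B$. Let $\bar\cA_i$ be $\cA_i$ with $(A,\la)$ replaced by $(B,-\la)$. By \eqref{bd} and \eqref{phirec}, the operator $\hat K_+(-\la)\circ\varphi_\la^{(n)}$ acts on functions of $B$ as
\[
\bar\Theta\bar\cA_0+\frac1{2\la B}\Bigl[(2\la-1)\kappa_n(\la)\varphi^{(n)}_{\la+1}\bar\cA_-+\kappa_n(-\la)\varphi^{(n)}_{\la-1}\bar\cA_+\Bigr]
\]
with a scalar function $\bar\Theta$. Using $\theta_BB=B(\theta_B+1)$, we find
\[
\langle\bar\cA_+,\cB_-\rangle=2\la B^2,\qquad\langle\bar\cA_-,\cB_+\rangle=-2\la B^2,
\]
while the other seven pairings $\langle\bar\cA_i,\cB_k\rangle$ vanish. Thus $\bar\Theta$ and all the $\cB_0$ terms drop out of $\hat t(\la)Q_\la$. The two surviving terms give \eqref{Bax}. The case $\la=0$ follows by continuity.

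\section{Estimates for the kernel}\label{a:est}

We prove Lemma \ref{l:est}. The letters $C$ and $\eta$ denote positive constants that may change from line to line.

\paragraph{Part (a).} Put $\cN=z_1^{-1}+\sum_jc_j+z_n^{-1}$. On $\Omega$ we have $z_1\le w_1\le2e^{-x_1}$ and $z_n\le w_n\le2e^{x_n}$. Hence the $n+1$ numbers $e^{x_1}$, $e^{x_{j+1}-x_j}$, $e^{-x_n}$ are at most $2\cN$. Their product is 1, and the same holds for $y$. It follows that
\begin{equation}\label{conf}
e^{|x_j|},\ e^{|y_j|}\le(2\cN)^n .
\end{equation}
Let $\la$ lie in a compact set. By the standard expansions of the functions \eqref{f} and \eqref{phi} at their singular points \cite{DLMF}, each derivative of $f_\la(c)$ is $O\bigl((c+c^{-1})^ke^{-\sqrt c}\bigr)$ for some $k$. Likewise each derivative of $\varphi_\la(z)/\chi(z)$ is $O\bigl((z+z^{-1})^ke^{-\eta/\sqrt z}\bigr)$.

At a wall we have $z-r=(w-r)(w'-r)/(w+w')$, so $\chi(z)$ is $\chi(w)\chi(w')$ times a power of $w+w'$. After the factors $\chi(w)\chi(w')$ are removed, each derivative of $Q_\la$ is thus $O(\cN^ke^{-\eta\sqrt\cN})$. Together with \eqref{conf} this proves (a).

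\paragraph{Part (b).} Write $\nu=\re\la$ and take $\nu_0$ large. We show that for $\nu\geq\nu_0$
\begin{equation}\label{two}
\begin{aligned}
|f_\la(c)|&\le C^\nu e^{\eps|\im\la|}\,|\Gamma(2\la)|\,c^{-\nu}e^{-\eta\sqrt c},\\
|\varphi_\la(z)|&\le C^\nu e^{\eps|\im\la|}\,|G(\la)|\,z^\nu(1+z)e^{-\eta/\sqrt z}.
\end{aligned}
\end{equation}
We use the inequality $\Gamma(2\nu)e^{-\pi|\im\la|}\le|\Gamma(2\la)|$, which follows from \cite[(5.6.7)]{DLMF}.

Rotate the ray in \eqref{f} by the angle $\pm(\pi-\eps)/2$, with the sign of $\im\la$. Since $s+1/s\ge1+s/2$ for $s>0$, we get
\[
|f_\la(c)|\le e^{-(\pi-\eps)|\im\la|}\,e^{-\eta\sqrt c}\,\Gamma(2\nu)\,(\eta\sqrt c/2)^{-2\nu}.
\]
This gives the first bound in \eqref{two}, and the second for type (iii).

For type (ii) put $\xi=2\sigma/z$ and $k=\alpha/\sigma$. The substitution $s=t(1+t)$ in the Laplace integral for the Whittaker function \cite[(13.4.4), (13.14.3)]{DLMF} gives
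\[
\varphi_\la=\frac{\xi^\la}{\Gamma(\la+\hf+k)}\int_0^\infty e^{-\xi R}\,s^{\la+k-1/2}(R+\hf)^{-2k}\,\frac{ds}{2R},\qquad R=\sqrt{s+\tfrac14}.
\]
Rotate the ray by $\pm(\pi-\eps)$. On the new ray $\re R$, $|R|$ and $|R+\hf|$ are comparable with $(1+|s|)^{1/2}$. For $\nu\geq\hf-k$ the integral is therefore at most
\[
Ce^{-(\pi-\eps)|\im\la|}\int_1^\infty e^{-\eta\xi\sqrt s}s^{\nu-1}ds\le 2Ce^{-(\pi-\eps)|\im\la|}\,e^{-\eta\xi/2}\,\Gamma(2\nu)\,(\eta\xi/2)^{-2\nu},
\]
which gives \eqref{two}.

For type (i) we use Koornwinder's estimate for Jacobi functions \cite[Lemma 2.3]{Koo}. For $\sfa>-\hf$, any complex $\sfb$, all $\la$ and all $\zeta\geq0$,
\[
\bigl|{}_2F_1\bigl(\rho+\la,\rho-\la;\sfa+1;-\sinh^2\tfrac\zeta2\bigr)\bigr|\le C(1+\zeta)e^{(|\nu|-\re\rho)\zeta}.
\]
With $z=r\cosh\zeta$ this gives \eqref{two}, since the prefactor in \eqref{phi} is $O(z^{\re\rho})$.

Finally, $A_jB_j\ge4$ at a bulk site, so $\prod_jc_j\ge A_1B_n\ge z_1z_n$. Multiplying the bounds \eqref{two} and renaming $\eps$, we obtain
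\[
|Q_\la(x,y)|\le C^\nu e^{\eps|\im\la|}\,|\cG(\la)|\,(1+z_1)(1+z_n)e^{-\eta\sqrt\cN}.
\]
By \eqref{conf}, this bounds the Hilbert--Schmidt norm as in \eqref{bound}.

\paragraph{Part (c).} Let $\la\to+\infty$. By \eqref{f},
\[
\frac{c^\la f_\la(c)}{\Gamma(2\la)}=\frac1{\Gamma(2\la)}\int_0^\infty s^{2\la-1}e^{-s-c/s}ds .
\]
This quantity is at most 1 and tends to 1 locally uniformly in $c$.

At an end write $z=e^\zeta+\gamma e^{-\zeta}$ with $e^{2\zeta}>\gamma$. Then $\varphi_{\zeta\zeta}=(V+\la^2)\varphi$. Put $k^2=\la^2+\inf V$. The function $e^{k\zeta}(\varphi_\zeta-k\varphi)$ has a nonnegative limit at the left endpoint and does not decrease while $\varphi>0$. Hence $\varphi>0$ and $\varphi_\zeta/\varphi\ge k=\la-O(1/\la)$ everywhere.

On a half-line $\zeta>\zeta_0$, with $\zeta_0$ an interior point, put $k'^2=\la^2+\sup V$. The Riccati equation gives $\varphi_\zeta/\varphi\le k'\coth k'(\zeta-\zeta_0)$, which is $\la+O(1/\la)$ away from $\zeta_0$. So $e^{-\la\zeta}\varphi_\la$, normalised to 1 at a fixed point, tends to 1 locally uniformly and is at most $Ce^{|\zeta|}$.

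By \eqref{zid}, $e^\zeta=(ww'+4\gamma+vv')/\bigl(2(w+w')\bigr)$. Therefore $(w+w')e^{-\zeta}=4\cosh^2\frac{x-y}2$ at an end, just as $A_jB_j=4\cosh^2\frac{x_j-y_j}2$ at a bulk site. Up to a positive factor depending only on $\la$, we thus have
\[
Q_\la(x,y)=\epsilon_\la(x,y)\prod_{j=1}^n\cosh^{-2\la}\frac{x_j-y_j}2,
\]
where $\epsilon_\la\to1$ locally uniformly and $0<\epsilon_\la\le Ce^{C(|x|+|y|)}$. The product, divided by its integral over $\mathbb R^n$, is an approximate identity. Part (c) follows by dominated convergence.

\end{document}
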